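\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fB}{\mathfrak B}
\newcommand{\Mult}{\mathcal M}
\newcommand{\Bound}{\mathbb B}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Extensions of *-algebras]{Extensions of *-algebras:\\
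C*-hulls, domination, and induction without gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a *-algebra and $A_0$ a *-subalgebra with a C*-hull. Under
countability assumptions, we give a necessary and sufficient condition for
the representations of $A$ with integrable restriction to $A_0$ to have a
C*-hull, and we construct this hull. No grading is needed. Meyer's
Induction Theorem follows and extends to actions of compact quantum
groups. We also characterise the C*-hulls of $A_0$ for which an estimate
of graph norms replaces all hypotheses of that theorem. This attaches a
C*-algebra to every Lie algebroid over a compact manifold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Meyer~\cite{M} defined C*-hulls in order to reduce classes of unbounded
``integrable'' representations of a *-algebra to representations of a
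C*-algebra. His main result, the Induction Theorem
\cite[Theorem 9.26]{M}, builds on work of Savchuk, Schm\"udgen and
Dowerk~\cite{SS,DS}. It starts with a *-subalgebra $A_0\subseteq A$ that
has a C*-hull $B_0$, and it produces a C*-hull for those representations
of $A$ that are integrable on $A_0$. There are two hypotheses. The algebra
$A$ must be graded by a discrete group, with unit fibre $A_0$. And
integrability must be \emph{compatible with induction}: representations
induced from integrable ones must be integrable. The resulting hull is the
section C*-algebra of a Fell bundle.

We remove both hypotheses and replace them by an exact criterion. Its
first part is that $A_0$ \emph{dominates} $A$, that is, each element of
$A$ is bounded relative to some element of $A_0$, uniformly in the
integrable Hilbert space representations. This is automatic for graded
algebras. It allows us to form a unital C*-algebra $C$ generated by
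products $ab$, where $a\in A$ and $b$ runs through a certain dense right
ideal of $B_0$. The irreducible integrable representations of $A$ form a
subset $Y$ of the spectrum of $C$.

Our main result is Theorem~\ref{thm:main}. Assume that $A$ is countably
generated and $B_0$ is separable. Then \emph{the integrable
representations of $A$ have a C*-hull if and only if $A_0$ dominates $A$
and $Y$ is open, and the hull is the ideal of $C$ with spectrum $Y$}. The
criterion involves only Hilbert spaces, although the conclusion is about
all Hilbert modules. A variant of it is sufficient without any
countability assumption.

We verify this variant in two situations. The first is an action of a
compact quantum group on $A$ with fixed point algebra $A_0$, where
integrability is compatible with induction (Theorem~\ref{thm:cqg}).
Gradings are the actions of duals of discrete groups. For them, we show
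that a hull given by our criterion always comes from a Fell bundle,
whether or not integrability is compatible with induction
(Theorem~\ref{thm:fell}). These two results contain Meyer's theorem. A
family of $\Z$-graded examples shows that both existence and non-existence
of a hull occur beyond the range of that theorem.

The second situation needs no symmetry and no induced representations. We
call $B_0$ \emph{proper} if vector functionals with uniformly bounded
moments cannot escape from the domains of integrable representations.
Examples are $C_0(\hat A_0)$ for a finitely generated commutative algebra
$A_0$ with character space $\hat A_0$, and $C^*(G)$ for the enveloping
algebra of a simply connected Lie group $G$. Theorem~\ref{thm:proper} says
that \emph{$B_0$ is proper if and only if every algebra dominated by $A_0$
has a C*-hull}. The new hull is proper again, so the construction may be
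iterated.

We apply this with $A_0$ generated by a Laplacian. It gives a C*-hull for
the enveloping algebra of any Lie algebroid over a compact manifold,
whether or not the algebroid comes from a Lie groupoid. This bears on a
question of Debord and Skandalis \cite[\S5.6]{DeSk}, who ask for a
construction of groupoid C*-algebras from the algebroid alone. We do not
prove that our hull is the groupoid C*-algebra when a groupoid exists.

Several ingredients come from earlier work. The products $ab$ are used in
\cite[\S9.3]{M}. Neeb, Salmasian and Zellner~\cite{NSZ} generate host
algebras of Lie groups by similar smoothing operators, for instance by
those from a finite-dimensional subgroup with the same smooth vectors; see
also~\cite{NS} for Lie supergroups. Their construction is the closest
relative of the sufficiency part of Theorem~\ref{thm:proper}. Grundling
and Neeb~\cite{GN} characterise crossed product hosts by a nondegeneracy
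condition. These works concern group representations on Hilbert spaces. To
pass to Hilbert modules, we use a theorem of Pierrot~\cite{P} in the
manner of \cite[\S5]{M}. Our necessity proof uses test modules over
$C(\N\cup\{\infty\})$, as the commutative result \cite[Theorem 8.3]{M}
does. It is related in spirit to Woronowicz's study of generators of
C*-algebras~\cite{W}.

\section{Integrability by restriction}

All *-algebras $A$, $A_0$ are unital. A \emph{representation} of $A$ on a
Hilbert module $\cE$ over a C*-algebra $D$ is a unital homomorphism $\pi$
from $A$ to the endomorphisms of a dense submodule $\dom\pi$, with
$\ip{\pi(a)\xi}{\eta}=\ip{\xi}{\pi(a^*)\eta}$. The seminorms
$\|\pi(a)\xi\|$ define the \emph{graph topology}. They are directed
because
\begin{equation}\label{eq:directed}
  \|\xi\|,\ \|\pi(a_k)\xi\|\le\|\pi(s)\xi\|
  \qquad\text{for } s=1+a_1^*a_1+\dots+a_n^*a_n.
\end{equation}
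Indeed, $\|\xi\|^2$ and $\|\pi(a_k)\xi\|^2$ are at most
$\|\ip{\xi}{\pi(s)\xi}\|\le\|\xi\|\,\|\pi(s)\xi\|$. Unless we say
otherwise, representations of *-algebras are \emph{closed}, that is,
complete in the graph topology, and representations of C*-algebras are
nondegenerate. We extend representations and states of a C*-algebra $B$ to
the multiplier algebra $\Mult(B)$ without changing notation. By
\cite[Proposition 2.5]{M}, a non-closed representation has a closure, and
a closed one satisfies
\begin{equation}\label{eq:domain}
  \dom\pi=\bigcap_{a\in A}\dom\overline{\pi(a)}.
\end{equation}

An \emph{isometric intertwiner} is an isometry of Hilbert modules,
possibly without adjoint, that restricts to an $A$-module map between the
domains. It also intertwines the closures. If $\cF$ is a C*-correspondence
from $D$ to $D'$, then $\pi\otimes\cF$ denotes the closure of
$a\mapsto\pi(a)\otimes1$ on $\cE\otimes_D\cF$.

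A \emph{C*-hull} for a class of representations of $A$ is a C*-algebra $B$
together with bijections, for all Hilbert modules $\cE$, between the
representations of $B$ on $\cE$ and the members of the class on $\cE$. The
bijections must commute with the operations $\otimes\,\cF$, and
corresponding representations must have the same isometric intertwiners
\cite[Definition 3.1]{M}. A C*-hull is unique if it exists. Its class is
then closed under arbitrary direct sums and summands, which the bijections
preserve \cite[Proposition 3.7, Corollary 3.4]{M}.

Fix a *-algebra $A_0$ and a class of integrable representations of $A_0$
with a C*-hull $B_0$. Let $\mu_\rho$ be the representation of $A_0$ that
corresponds to a representation $\rho$ of $B_0$. For the identity
representation of $B_0$ on itself we write $\mu$; its domain is a dense
right ideal $\fB_0\subseteq B_0$. By \cite[Proposition 3.6]{M},
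$\rho(\fB_0)\cE$ spans a core for $\mu_\rho$, and
\begin{equation}\label{eq:core}
  \mu_\rho(c)\rho(b)\xi=\rho(\mu(c)b)\xi
  \qquad(c\in A_0,\ b\in\fB_0,\ \xi\in\cE).
\end{equation}

\begin{theorem}[{\cite[Proposition 1.16]{P}, see \cite[Theorem 5.3]{M}}]
\label{thm:pierrot}
If $\cF$ is a proper closed submodule of a Hilbert $D$-module $\cE$, then
$\cF\otimes_DH\ne\cE\otimes_DH$ for some irreducible representation of $D$
on a Hilbert space $H$.
\end{theorem}

An \emph{extension} of $A_0$ is a unital *-homomorphism $A_0\to A$. We
write it like an inclusion, but it need not be injective.

\begin{definition}\label{def:integrable}
A representation $\pi$ of $A$ is \emph{integrable} if $\pi|_{A_0}$ is
integrable and has the same graph topology as $\pi$. The latter means that
for each $a\in A$ there is $c\in A_0$ with
\begin{equation}\label{eq:dom}
  \|\pi(a)\xi\|\le\|\pi(c)\xi\|\qquad\text{for all }\xi\in\dom\pi.
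\end{equation}
We let $\rho_\pi$ be the representation of $B_0$ that corresponds to
$\pi|_{A_0}$. We say that $A_0$ \emph{dominates} $A$ if, for each $a$, the
same $c$ works for all integrable Hilbert space representations.
\end{definition}

For graded algebras, the condition on graph topologies is automatic, see
Lemma~\ref{lem:cqg}. So this extends the definition in~\cite{M}.

\begin{lemma}\label{lem:basic}
If $\pi$ is integrable, then so is $\pi\otimes\cF$, and
$\rho_{\pi\otimes\cF}=\rho_\pi\otimes1$. If the integrable representations
of $A$ have a C*-hull, then $A_0$ dominates $A$.
\end{lemma}

\begin{proof}
We use a trick of Paschke~\cite{Pa}. Assume~\eqref{eq:dom} and put
$h=\ip{\pi(c)\xi}{\pi(c)\xi}$. Applying~\eqref{eq:dom} to
$\xi(h+\varepsilon)^{-1/2}$ and letting $\varepsilon\to0$ gives
$\ip{\pi(a)\xi}{\pi(a)\xi}\le h$. For vectors $\sum\xi_kd_k$, this gives
the corresponding inequality between the Gram matrices of $(\pi(a)\xi_k)$
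and $(\pi(c)\xi_k)$. Hence~\eqref{eq:dom} holds on
$\dom\pi\odot\cF$, and then for $\pi\otimes\cF$. Therefore
$(\pi\otimes\cF)|_{A_0}=\pi|_{A_0}\otimes\cF=\mu_{\rho_\pi\otimes1}$.

If domination fails for $a$, choose for each $c\in A_0$ an integrable
Hilbert space representation that violates~\eqref{eq:dom}. Their direct
sum is not integrable. So there is no C*-hull.
\end{proof}

\section{From dominated extensions to C*-algebras}\label{sec:C}

In this section, $A_0$ dominates $A$. Let $\pi$ be an integrable
representation on $\cE$, and let $a\in A$, $b\in\fB_0$. The operator
$\pi(a)\rho_\pi(b)$ is defined everywhere. Its norm is at most
$\|\mu(c)b\|$ for $c$ as in~\eqref{eq:dom}. It is adjointable because it
is bounded and has the densely defined adjoint $\rho_\pi(b^*)\pi(a^*)$.

Take the free unital *-algebra on symbols $[a,b]$ for $a\in A$,
$b\in\fB_0$, and represent it by
\[
  \tilde\pi([a,b])=\pi(a)\rho_\pi(b).
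\]
The supremum of $\|\tilde\pi(x)\|$ over all integrable Hilbert space
representations $\pi$ is finite by domination. Let $C$ be the Hausdorff
completion for this C*-seminorm. Let $C^\circ$ be the C*-subalgebra
generated by the $[a,b]$ without adjoining the unit; it is an ideal in
$C$. The map $\tilde\pi$ extends to $C$ also for integrable $\pi$ on a
Hilbert $D$-module. To see this, tensor with a faithful Hilbert space
representation of $D$ and use Lemma~\ref{lem:basic}.

An equation or inequality holds in $C$ if it holds in all $\tilde\pi$. So
$b\mapsto[1,b]$ extends to a *-homomorphism $j\colon B_0\to C$ with
$\tilde\pi\circ j=\rho_\pi$. The symbol $[a,b]$ is bilinear, and
\begin{equation}\label{eq:rel}
  [c,b]=j(\mu(c)b),\qquad
  [a_1,b_1]^*[aa_2,b_2]=[a^*a_1,b_1]^*[a_2,b_2]
\end{equation}
for $c\in A_0$. Let $(e_\lambda)$ be an approximate unit of $B_0$. The
norm estimate above, applied to $b-be_\lambda$, gives
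\begin{equation}\label{eq:right}
  [a,b]=\lim\,[a,b]\,j(e_\lambda).
\end{equation}

\begin{lemma}\label{lem:construct}
Let $\rho$ be a representation of $B_0$ on $\cE$. Let
$T\colon A\times\fB_0\to\Bound(\cE)$ be bilinear and
satisfy~\eqref{eq:rel} with $T,\rho$ in place of $[\cdot,\cdot],j$. Assume
$T(a,b)\cE\subseteq\dom\mu_\rho$ for all $a,b$. Then
$\pi(a)T(a',b)\xi=T(aa',b)\xi$ defines a possibly non-closed
representation of $A$ on the span of the ranges of the $T(a',b)$. The
closure of $\pi|_{A_0}$ is $\mu_\rho$.
\end{lemma}

\begin{proof}
The span is dense because it contains $\rho(\fB_0)\cE$. So the second
relation in~\eqref{eq:rel} shows that $\pi(a)$ is well defined and
formally adjoint to $\pi(a^*)$. For $c\in A_0$, $\zeta\in\dom\pi$,
$b\in\fB_0$ and $\eta\in\cE$, we have
\[
  \ip{\rho(b)\eta}{\pi(c)\zeta}=\ip{\rho(\mu(c^*)b)\eta}{\zeta}
  =\ip{\rho(b)\eta}{\mu_\rho(c)\zeta}.
\]
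Thus $\pi|_{A_0}$ is the restriction of $\mu_\rho$ to a subspace that
contains a core.
\end{proof}

\begin{definition}
A representation $\sigma$ of $C$ on $\cE$ is \emph{smooth} if
$\sigma\circ j$ is nondegenerate and
$\sigma([a,b])\cE\subseteq\dom\mu_{\sigma\circ j}$ for all $a\in A$,
$b\in\fB_0$. Let $Y\subseteq\hat C$ be the set of classes of smooth
irreducible Hilbert space representations.
\end{definition}

\begin{proposition}\label{pro:bijection}
The map $\pi\mapsto\tilde\pi$ is a bijection from the integrable
representations of $A$ on $\cE$ onto the smooth representations of $C$ on
$\cE$. It commutes with tensor products, and it preserves and reflects
isometric intertwiners.
\end{proposition}

\begin{proof}
Clearly $\tilde\pi$ is smooth. It determines $\pi$ on the span of
$\rho_\pi(\fB_0)\cE$, which is dense in the graph topology. So the map is
injective.

Let $\sigma$ be smooth and apply Lemma~\ref{lem:construct} to
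$T(a,b)=\sigma([a,b])$. Given $a$, choose $c$ as in the definition of
domination. For any finite family $(a_k,b_k)$, the matrix
\[
  \bigl([ca_k,b_k]^*[ca_l,b_l]-[aa_k,b_k]^*[aa_l,b_l]\bigr)_{k,l}
\]
over $C$ is positive because it is positive in all the representations
that define the norm of $C$. So the representation in
Lemma~\ref{lem:construct} satisfies~\eqref{eq:dom}. Its closure $\pi$ is
therefore integrable with $\rho_\pi=\sigma\circ j$, and
$\tilde\pi=\sigma$.

The statement about tensor products follows from Lemma~\ref{lem:basic}.
Let an isometry $V$ intertwine $\pi_1$ and $\pi_2$. It intertwines
$\rho_{\pi_1}$ and $\rho_{\pi_2}$ because $B_0$ is a C*-hull. Hence it
intertwines the operators $\pi_i(a)\rho_{\pi_i}(b)$, and also their
adjoints, which equal $\rho_{\pi_i}(b^*)\pi_i(a^*)$ on $\dom\pi_i$. So it
intertwines $\tilde\pi_1$ and $\tilde\pi_2$. Conversely, such an isometry
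intertwines the representations built in Lemma~\ref{lem:construct}, and
hence their closures.
\end{proof}

Next we express smoothness through submodules of $C^2$. For $c\in A_0$,
let $N_c$ be the closed right submodule generated by all pairs
$([a,b],[ca,b])$. Let $M_c\subseteq N_c$ be generated by those pairs with
$a=1$. Let
\[
  M_\bullet=\overline{j(B_0)C}\oplus0,\qquad N_\bullet=C\oplus0.
\]
We call $(M_\bullet,N_\bullet)$ and the $(M_c,N_c)$ the \emph{test pairs}.
If $\sigma$ is a representation of $C$ on $\cE$, we identify
$M\otimes_\sigma\cE$ with the closed span $M\cE\subseteq\cE^2$ of the
vectors $(\sigma(m_1)\xi,\sigma(m_2)\xi)$ for $(m_1,m_2)\in M$,
$\xi\in\cE$.

Call the extension \emph{separable} if $A_0$ and $A$ are countably
generated and $B_0$ is separable.

\begin{lemma}\label{lem:test}
Let $\sigma$ be a representation of $C$ on a Hilbert $D$-module $\cE$. The
following are equivalent:
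\begin{enumerate}
\item $\sigma$ is smooth;
\item $M\cE=N\cE$ for all test pairs $(M,N)$;
\item $\sigma\otimes H$ is smooth for all irreducible representations $H$
  of $D$.
\end{enumerate}
If the extension is separable, then $C$ is separable, and a fixed
countable set of test pairs suffices in \textup{(2)}.
\end{lemma}

\begin{proof}
The equation $M_\bullet\cE=N_\bullet\cE$ says that $\rho=\sigma\circ j$ is
nondegenerate. In that case, $M_c\cE$ is the graph of
$\overline{\mu_\rho(c)}$ by~\eqref{eq:core}. So (2) implies (1)
by~\eqref{eq:domain}. If $\sigma=\tilde\pi$, then the generators of
$N_c\cE$ lie in the graph of $\pi(c)$. So (1) implies (2). Since
$(M\cE)\otimes H=M(\cE\otimes H)$, and likewise for $N$, the equivalence
with (3) follows from Theorem~\ref{thm:pierrot}.

In the separable case, $A$ and $A_0$ have countable dimension. For fixed
$a$, the set $[a,\fB_0]$ is separable because
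$\|[a,b]\|\le\|\mu(c)b\|$ for a suitable $c$. So $C$ is separable. Let
$(c_k)$ span $A_0$ and put $s_n=1+\sum_{k\le n}c_k^*c_k$.
By~\eqref{eq:directed}, each $\dom\overline{\mu_\rho(c)}$ contains some
$\dom\overline{\mu_\rho(s_n)}$. So the test pairs with indices $\bullet$
and $s_n$ suffice.
\end{proof}

Our candidate for the C*-hull is the common annihilator of the modules
$N/M$:
\begin{equation}\label{eq:I}
  I=\{x\in C\mid Nx\subseteq M\text{ for all test pairs }(M,N)\}.
\end{equation}

\begin{lemma}\label{lem:I}
The set $I$ is a closed two-sided ideal of $C$, contained in $C^\circ$.
Any representation of $C$ that is nondegenerate on $I$ is smooth. The
spectrum of $I$ is the interior of $Y$ in $\hat C$.
\end{lemma}

\begin{proof}
It is a closed ideal because $M$ and $N$ are closed right modules, and
$I\subseteq\overline{j(B_0)C}\subseteq C^\circ$. If $I\cE=\cE$, then
$N\cE=NI\cE\subseteq M\cE$, so the representation is smooth. In
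particular, $\hat I\subseteq Y$. Let $J$ be any closed ideal with
$\hat J\subseteq Y$. An irreducible representation $H$ of $C$ either kills
$J$, or is smooth with $JH=H$. In both cases, $MJH=NJH$.
Theorem~\ref{thm:pierrot} gives $\overline{NJ}=\overline{MJ}\subseteq M$.
Thus $J\subseteq I$.
\end{proof}

\section{Existence of C*-hulls}

\begin{theorem}\label{thm:main}
Let $A_0$ have a C*-hull $B_0$ and let $A$ be an extension of $A_0$.
Consider the following statements:
\begin{enumerate}
\item the integrable representations of $A$ have a C*-hull;
\item $A_0$ dominates $A$, and $Y$ is open in $\hat C$;
\item $A_0$ dominates $A$, and $\tilde\pi|_I$ is nondegenerate for each
  integrable Hilbert space representation $\pi$.
\end{enumerate}
Statement \textup{(3)} implies \textup{(1)} and \textup{(2)}, and then the
C*-hull is the ideal $I$ in~\eqref{eq:I}, with $\hat I=Y$. If the
extension is separable, then all three statements are equivalent.
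\end{theorem}

Statement (3) holds, in particular, if $A_0$ dominates $A$ and
$I=C^\circ$, because $j(B_0)\subseteq C^\circ$. The main step towards
necessity is to locate an abstract C*-hull inside $C$.

\begin{lemma}\label{lem:inside}
Let the extension be separable and let $B$ be a C*-hull for the integrable
representations of $A$. Then $B$ is isomorphic to an ideal of $C$ with
spectrum $Y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}, $A_0$ dominates $A$. By
Proposition~\ref{pro:bijection}, the identity representation of $B$
corresponds to a smooth representation $\theta\colon C\to\Mult(B)$. Since
the bijections respect tensor products and unitary intertwiners, a
representation $\tau$ of $B$ corresponds to $\tau\circ\theta$. All smooth
representations arise in this way, so $\theta$ is injective. We view $C$
as a subalgebra of $\Mult(B)$. It suffices to prove $B\subseteq C$. For
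then $B$ is an ideal in $C$, and the smooth representations are exactly
those that are nondegenerate on $B$.

If $\tau$ is a Hilbert space representation of $B$, then the same
unitaries commute with $\tau(B)$ and with $\tau(C)$. Hence
\begin{equation}\label{eq:bicomm}
  \tau(C)''=\tau(B)''.
\end{equation}
Applied to a sum of two GNS-representations, this shows that two states of
$B$ are equal if they agree on $C$.

\emph{Claim. If $\omega_n$ for $n\in\bar\N=\N\cup\{\infty\}$ are states of
$B$ and $\omega_n\to\omega_\infty$ pointwise on $C$, then
$\omega_n\to\omega_\infty$ pointwise on $B$.}

Complete $C\odot C(\bar\N)$ to a Hilbert $C(\bar\N)$-module $\cE$ for the
inner product
\[
  \ip{x\otimes f}{x'\otimes f'}(n)=\overline{f(n)}\,\omega_n(x^*x')f'(n).
\]
Let $C$ act on it by left multiplication. The fibre at $n\in\bar\N$ is the
GNS-representation of $\omega_n|_C$. It is a direct summand of a smooth
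representation, hence smooth. By Lemma~\ref{lem:test}, the representation
on $\cE$ is smooth. So it comes from a representation $\tau$ of $B$ on
$\cE$. Let $\zeta=1\otimes1$. The state
$y\mapsto\ip{\zeta}{\tau(y)\zeta}(n)$ of $B$ agrees with $\omega_n$ on
$C$, so it equals $\omega_n$. It depends continuously on $n\in\bar\N$.
This proves the claim.

Let $\Mult(B)$ act on the Hilbert space $K$ of its universal
representation. Write $K=K_1\oplus K_2$ with $K_1=BK$ and $BK_2=0$. We
show that the representations of $C$ on $K_1$ and $K_2$ are disjoint.
Otherwise there are unit vectors in $K_1$ and $K_2$ whose vector states
$\psi_1$ and $\psi_2$ agree on $C$. Here $\psi_1$ is a state of $B$.
Choose $y\in B$ with $\psi_1(y)\ne0$. The states of $B$ are weak*-dense in
the state space of $\Mult(B)$, see \cite[3.4.1]{D}. As $C$ is separable,
some sequence $(\omega_n)$ of states of $B$ converges to $\psi_2$ on
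$C\cup\{y\}$. Then $\omega_n\to\psi_1$ on $C$, but
$\omega_n(y)\to0\neq\psi_1(y)$. This contradicts the claim.

By disjointness, the weak closure of $C$ on $K$ contains the projection
onto $K_1$. By~\eqref{eq:bicomm}, it then contains $B$. Every bounded
functional on $\Mult(B)$ is weakly continuous in the universal
representation. So it vanishes on $B$ if it vanishes on $C$. The
Hahn--Banach Theorem gives $B\subseteq C$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Assume (3). Then $Y=\hat I$ by Lemma~\ref{lem:I}, so (2) holds. Let
$\sigma$ be a smooth representation on a Hilbert $D$-module $\cE$. Then
$I$ acts nondegenerately on $\cE\otimes_DH$ for each irreducible $H$.
Theorem~\ref{thm:pierrot} gives $I\cE=\cE$. Together with
Lemma~\ref{lem:I}, this shows that restriction to $I$ is a bijection from
the smooth representations of $C$ onto the representations of $I$. It
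commutes with tensor products. If an isometry $V$ intertwines
$\sigma_1|_I$ and $\sigma_2|_I$, then
\[
  V\sigma_1(x)\sigma_1(y)=\sigma_2(xy)V=\sigma_2(x)V\sigma_1(y)
  \qquad(x\in C,\ y\in I),
\]
so it intertwines $\sigma_1$ and $\sigma_2$. By
Proposition~\ref{pro:bijection}, $I$ is a C*-hull.

Now let the extension be separable. Lemma~\ref{lem:inside} shows that (1)
implies (2). Assume that (2) holds and (3) fails. Then $Y=\hat I$ by
Lemma~\ref{lem:I}. And some non-zero summand of a smooth Hilbert space
representation kills $I$. So there is a state $\omega$ on $C$ with
$\omega(I)=0$ whose GNS-representation is smooth.

For a test pair $(M,N)$, an element $n\in N$ and a state $\varphi$ on $C$,
put
\[
  d_n(\varphi)=\inf_{m\in M}\varphi(\ip{n-m}{n-m}).
\]
This function of $\varphi$ is non-negative and upper semicontinuous. Let
$\xi_\varphi\in H_\varphi$ be the GNS-vector. Then $MH_\varphi$ and
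$NH_\varphi$ are the closures of $M\xi_\varphi$ and $N\xi_\varphi$, and
$d_n(\varphi)$ is the squared distance from $n\xi_\varphi$ to
$MH_\varphi$. By Lemma~\ref{lem:test}, there is a countable family of
these functions whose common zeros are exactly the states with smooth
GNS-representation.

Choquet's Theorem gives a probability measure $\nu$ on the pure states of
$C$ with barycentre $\omega$. We have
$\int d_n\,\mathrm d\nu\le d_n(\omega)=0$. So almost every $\varphi$ has
its GNS-representation in $Y$. But almost every $\varphi$ vanishes on $I$
because $\omega$ does and $I$ is separable. This contradicts $Y=\hat I$.
\end{proof}

\section{Compact quantum groups and gradings}

\subsection{Induction from a fixed point algebra}

Let $\cO$ be the Hopf *-algebra of a compact quantum group, with
comultiplication $\Delta$, counit $\epsilon$ and Haar state $h$. The state
$h$ is faithful on $\cO$; let $L^2(\cO)$ be the resulting Hilbert space.
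An \emph{action} on $A$ is a unital *-homomorphism
$\delta\colon A\to A\odot\cO$ with
$(\delta\otimes\id)\delta=(\id\otimes\Delta)\delta$ and
$(\id\otimes\epsilon)\delta=\id$. Let
$A_0=\{a\mid\delta(a)=a\otimes1\}$. Then $E=(\id\otimes h)\delta$ is an
$A_0$-bimodule projection onto $A_0$. A grading by a discrete group $G$ is
the case $\cO=\C[G]$, where $\delta(a)=a\otimes g$ for $a\in A_g$ and
$A_0$ is the unit fibre.

As in~\cite{SS,M}, a representation $\varphi$ of $A_0$ on a Hilbert module
is \emph{inducible} if the form
\[
  \ip{a\otimes\xi}{a'\otimes\xi'}=\ip{\xi}{\varphi(E(a^*a'))\xi'}
\]
on $A\odot\dom\varphi$ is positive semidefinite. The \emph{induced
representation} is then the closure of left multiplication on the
Hausdorff completion. Integrability is \emph{compatible with induction} if
this representation is integrable whenever $\varphi$ is integrable and
inducible.

\begin{lemma}\label{lem:cqg}
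For each $a\in A$ there is $c\in A_0$ such that~\eqref{eq:dom} holds in
all representations of $A$. In particular, $A_0$ dominates $A$.
\end{lemma}

\begin{proof}
Write $\delta(a)=\sum a_k\otimes v_k$ with orthonormal $v_k$. Then
$a=\sum\epsilon(v_k)a_k$ and $E(a^*a)=\sum a_k^*a_k$.
By~\eqref{eq:directed}, we may take
$c=(1+E(a^*a))\sum|\epsilon(v_k)|$.
\end{proof}

\begin{theorem}\label{thm:cqg}
Let a compact quantum group act on $A$ and let the fixed point algebra
$A_0$ have a C*-hull. If integrability is compatible with induction, then
$I=C^\circ$, and this is a C*-hull for the integrable representations of
$A$.
\end{theorem}

\begin{proof}
Let $B_1=j(B_0)$ and let $\varphi=\mu_j$ be the integrable representation
of $A_0$ on the Hilbert $B_1$-module $B_1$. It has the core $j(\fB_0)$.
For an integrable representation $\pi$ on a Hilbert space $H$, define
\[
  W_\pi(a\otimes j(b)\otimes\xi)=\sum\pi(a_k)\rho_\pi(b)\xi\otimes v_k
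  \in H\otimes L^2(\cO),
\]
where $\delta(a)=\sum a_k\otimes v_k$. The definition of $E$ gives
\[
  \ip{W_\pi(f\otimes\xi)}{W_\pi(f'\otimes\xi')}
  =\ip{\xi}{\tilde\pi(\ip{f}{f'})\xi'}
  \qquad\text{for }f,f'\in A\odot j(\fB_0).
\]
Since $\pi$ is arbitrary, $\ip ff\ge0$. So $\varphi$ is inducible. Let
$\nu$ be the induced representation and $\cF$ its Hilbert $B_1$-module.
The image of $A\odot j(\fB_0)$ is a core for $\nu$, and $\nu$ is
integrable by assumption.

The isometry $W_\pi\colon\cF\otimes_{B_1}H\to H\otimes L^2(\cO)$
intertwines the integrable representations $(\nu\otimes H)|_{A_0}$ and
$\pi|_{A_0}\otimes1$. As in \cite[Lemma 9.23]{M}, we now use that $B_0$ is
a C*-hull: $W_\pi$ also intertwines $\rho_\nu\otimes1$ and
$\rho_\pi\otimes1$.

Fix $a\in A$ and write $\delta(a)=\sum a_k\otimes v_k$ with orthonormal
$v_k$. Put $v=\sum\overline{\epsilon(v_k)}v_k$ and let
$S\colon H\otimes L^2(\cO)\to H$ map $\xi\otimes w$ to $h(v^*w)\xi$.
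Define
\[
  T(a'\otimes j(b))=\bigl[(\id\otimes h(v^*\,\cdot\,))\delta(a'),\,b\bigr]
  \in C.
\]
Then $\tilde\pi(Tf)\xi=SW_\pi(f\otimes\xi)$ for all $\pi$ and $\xi$. So
$T$ is well defined and extends to a linear map $\cF\to C$ of norm at most
$\|v\|$. Since $S$ and $W_\pi$ intertwine the actions of $B_0$, we get
$T(\rho_\nu(y)f)=j(y)Tf$ for $y\in B_0$, $f\in\cF$. The choice of $v$
gives $T(ca\otimes j(b))=[ca,b]$ for all $c\in A_0$.

Let $c\in A_0$ and $b\in\fB_0$. The pair $(a\otimes j(b),ca\otimes j(b))$
lies in the graph of $\nu(c)$. As $\nu$ is integrable, it lies in the
closed span of the pairs $(\rho_\nu(b')f,\rho_\nu(\mu(c)b')f)$ with
$b'\in\fB_0$, $f\in\cF$. Applying $T$ gives $([a,b],[ca,b])\in M_c$.

Thus $M_c=N_c$ for all $c$. The first coordinate shows that the right
ideal $\overline{j(B_0)C}$ contains all $[a,b]$. It contains their
adjoints by~\eqref{eq:right}. So it contains $C^\circ$, and $I=C^\circ$.
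Now Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{The Fell bundle}

The Fell bundle in the Induction Theorem is still present when
integrability is not compatible with induction.

\begin{theorem}\label{thm:fell}
Let $A$ be graded by a discrete group $G$ and let the unit fibre $A_0$
have a C*-hull. Assume statement \textup{(3)} of
Theorem~\textup{\ref{thm:main}}; in the separable case, this just says
that $A$ has a C*-hull. Then the C*-hull $I$ is the full section
C*-algebra of a Fell bundle over $G$.
\end{theorem}

\begin{proof}
For $a\in A_g$, give $[a,b]$ the degree $g$ and $[a,b]^*$ the degree
$g^{-1}$. Let $C_g$ be the closed span of the monomials of degree $g$.
These subspaces form a Fell bundle. Let $\lambda$ be the regular
representation of $G$. For integrable $\pi$ on $H$, let $\pi_\lambda$ be
the closed representation on $H\otimes\ell^2G$ in which $a\in A_g$ acts by
$\pi(a)\otimes\lambda_g$. It is integrable by Lemma~\ref{lem:cqg}, and
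$\tilde\pi_\lambda(x)=\tilde\pi(x)\otimes\lambda_g$ for $x\in C_g$. Hence
there are contractive projections $P_g\colon C\to C_g$ that kill the other
fibres, and the matrix entries of $\tilde\pi_\lambda(x)$ for $x\in C$ are
the operators $\tilde\pi(P_gx)$.

The modules in a test pair are generated by homogeneous elements. So they
are invariant under the $P_g$, applied entrywise. If $x\in I$ and $n\in N$
has degree $k$, then $nP_g(x)=P_{kg}(nx)\in M$. Hence $P_g(I)$ is equal to
$I_g=I\cap C_g$. The closed span $I'$ of the $I_g$ is an ideal in $C$.
Suppose $I'\ne I$. Then some irreducible representation of $C$ kills $I'$
but not $I$. It has the form $\tilde\pi$ by Lemma~\ref{lem:I}. Then
$\tilde\pi_\lambda(I)=0$, which contradicts (3). So the section C*-algebra
of the Fell bundle $(I_g)$ maps onto $I$.

It remains to extend each nondegenerate representation $\sigma$ of $(I_g)$
on a Hilbert space $H$ to $I$. It is nondegenerate on the unit fibre
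$I_e$, and it extends to the Fell bundle $(C_g)$ by
$\sigma(x)\sigma(y)\xi=\sigma(xy)\xi$ for $y\in I_e$. Since
$I_e\subseteq P_e(\overline{j(B_0)C})=\overline{j(B_0)C_e}$, the
representation $\rho=\sigma\circ j$ is nondegenerate. For $a\in A_g$ and
$y\in I_e$, the pair $([a,b]y,[ca,b]y)$ belongs to $P_g(M_c)$. This is the
closed span of the pairs $([1,b']x,[c,b']x)$ with $b'\in\fB_0$,
$x\in C_g$. Since $\sigma(I_e)H$ is dense,
$(\sigma([a,b])\xi,\sigma([ca,b])\xi)$ lies in the graph of
$\overline{\mu_\rho(c)}$ for all $\xi\in H$.

So Lemma~\ref{lem:construct} applies to $T(a,b)=\sum_g\sigma([a_g,b])$,
where the $a_g$ are the homogeneous components of $a$. The closure $\pi$
of the resulting representation is integrable by Lemma~\ref{lem:cqg}. And
$\tilde\pi$ agrees with $\sigma$ on the homogeneous generators, hence on
each $I_g$.
\end{proof}

\begin{example}\label{exa:shift}
Let $A$ be generated by $x=x^*$ and a unitary $u$ with $xu=u(x+1)$. It is
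$\Z$-graded by the powers of $u$, with $A_0=\C[x]$. Let $X\subseteq\R$ be
open. Then $B_0=C_0(X)$ is a C*-hull for a class of representations of
$A_0$ by \cite[Theorem 8.2]{M}. Compatibility with induction forces
$X=X+1$. We claim that \emph{$A$ has a C*-hull if and only if
$Z=\bigcap_{n\in\Z}(X+n)$ is open in its closure}.

Let $Z$ be open in $\overline Z$. In an integrable Hilbert space
representation, the spectral measure of $x$ is concentrated on each $X+n$,
hence on $Z$. So in any integrable representation, the functional calculus
of $x$ factors through $C_0(\overline Z)$, and it is nondegenerate on
$C_0(Z)$ by Theorem~\ref{thm:pierrot}. Thus the hulls $C_0(X)$ and
$C_0(Z)$ for $A_0$ give the same integrable representations of $A$, and
these have the hull $C_0(Z)\rtimes\Z$.

Conversely, let a hull exist. For $t\in\R$ and polynomials $q$, define
operators on $\ell^2\Z$ by
\[
  \sigma_t([u^mq(x),b])\,e_n=q(t+n)\,b(t+n)\,e_{n+m}.
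\]
They depend norm continuously on $t$. For $t\in Z$, they come from an
integrable representation. So $\sigma_t$ is a representation of $C$ for
all $t\in\overline Z$. For $t\in\overline Z\setminus Z$, it is degenerate
on $j(B_0)$. Moreover, it either kills $C^\circ$ or is irreducible,
because its image contains all matrix units if $t+\Z$ meets $X$. In both
cases, $\sigma_t(I)=0$ by Lemma~\ref{lem:I}. By Theorem~\ref{thm:main},
$Z$ is the set of $t\in\overline Z$ with $\sigma_t(I)\ne0$. This set is
relatively open.

For $X=\R\setminus\{0\}$, there is a hull although compatibility fails.
Now let $(q_n)_{n\in\N}$ enumerate the rationals in $[0,1)$ and take
$X=\R\setminus\{n+q_n\mid n\in\N\}$. Then $Z$ is the set of irrational
numbers, and there is no hull.
\end{example}

\section{Proper C*-hulls}

We now determine the hulls $B_0$ for which domination is the only
obstruction. Let $B_0^+$ be $B_0$ with a unit adjoined. A vector $\xi$ in
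a Hilbert space representation $\rho$ of $B_0$ defines the functional
$\omega_\xi(y)=\ip{\xi}{\rho(y)\xi}$ on $B_0^+$.

\begin{definition}
A functional on $B_0^+$ is \emph{smooth} if it equals $\omega_\xi$ for
some Hilbert space representation $\rho$ of $B_0$ and some
$\xi\in\dom\mu_\rho$. For a function $r\colon A_0\to[0,\infty)$, let $S_r$
be the set of all such $\omega_\xi$ with $\|\mu_\rho(c)\xi\|\le r(c)$ for
all $c\in A_0$. The hull $B_0$ is \emph{proper} if the weak*-closure of
each $S_r$ consists of smooth functionals.
\end{definition}

The functional $\omega_\xi$ determines the cyclic subrepresentation
generated by $\xi$, and this is a direct summand. So the following holds
for any, possibly degenerate, Hilbert space representation $\rho$ of $B_0$
with essential part $\rho'$:
\begin{equation}\label{eq:smooth}
  \omega_\xi\text{ is smooth}\iff\xi\in\dom\mu_{\rho'}.
\end{equation}

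\begin{theorem}\label{thm:proper}
The following are equivalent for a C*-hull $B_0$ of $A_0$:
\begin{enumerate}
\item $B_0$ is proper;
\item for each extension $A$ dominated by $A_0$, the integrable
  representations of $A$ have a C*-hull.
\end{enumerate}
In this case, the hull in \textup{(2)} is $I=C^\circ$, and it is again
proper.
\end{theorem}

\begin{proof}
Assume (1) and let $A_0$ dominate $A$. Extend $j$ unitally to $B_0^+$. Fix
$x=[a,b]$ and put $r(c)=\|[ca,b]\|$. If $\varphi$ is a vector state of $C$
in a smooth representation, then the functional
$y\mapsto\varphi(x^*j(y)x)$ belongs to $S_r$. The smooth Hilbert space
representations are jointly faithful and closed under direct sums. So
their vector states are weak*-dense in the state space of $C$ by
\cite[3.4.1]{D}. Hence $y\mapsto\varphi(x^*j(y)x)$ is smooth for every
state $\varphi$ on $C$.

Let $\sigma$ be any representation of $C$ on a Hilbert space $H$. Let
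$\rho'$ be the essential part of $\sigma\circ j$, acting on
$H'\subseteq H$. By~\eqref{eq:smooth},
$\sigma([a,b])H\subseteq\dom\mu_{\rho'}\subseteq H'$.
By~\eqref{eq:right}, also $\sigma([a,b]^*)H\subseteq H'$. So
$\sigma(C^\circ)H\subseteq H'$. If $\sigma$ is nondegenerate on $C^\circ$,
then $H'=H$ and $\sigma$ is smooth. Lemma~\ref{lem:I} gives $I=C^\circ$,
and this is a C*-hull by Theorem~\ref{thm:main}.

To see that it is proper, let $\omega$ be a limit of functionals in $S_r$
for this hull, where now $r\colon A\to[0,\infty)$. These functionals
factor through $C$, hence so does $\omega$. Let $(\sigma,\xi)$ be its
GNS-representation. The functional $\omega\circ j$ is smooth because $B_0$
is proper. So the cyclic vector $\xi$ lies in the essential subspace of
$j(B_0)\subseteq I$. Then $\sigma$ is nondegenerate on $I$, so that
$\sigma=\tilde\pi$ for an integrable $\pi$. And
$\xi\in\dom\mu_{\rho_\pi}=\dom\pi$ by~\eqref{eq:smooth}.

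Now assume that (1) fails. Then there are a function $r$ and a net of
representations $\rho_i$ on $H_i$ with vectors $\xi_i\in\dom\mu_{\rho_i}$,
such that $\|\mu_{\rho_i}(c)\xi_i\|\le r(c)$ for all $c$ and
$\omega_{\xi_i}$ converges to a non-smooth functional $\psi$. In
particular, $B_0\ne0$. Fix a representation $\rho$ on a Hilbert space $H$
and a unit vector $\xi\in\dom\mu_\rho$. Put
$r'(c)=r(c)+\|\mu_\rho(c)\xi\|$.

Let $A$ be the universal *-algebra generated by $A_0$ and self-adjoint
elements $p_k$ and $s_{k,c}$ for $k\in\N$, $c\in A_0$, with the relations
\[
  p_k^2=p_k,\qquad s_{k,c}=p_ks_{k,c}p_k,\qquad
  p_kc^*cp_k+s_{k,c}^2=r'(c)^2p_k.
\]
The elements $c'p_k$ and $c's_{k,c}$ for $c'\in A_0$ act boundedly in all
representations, with bounds independent of the representation. The
algebra $A$ is spanned by products of such elements followed by one
element of $A_0$. So~\eqref{eq:dom} holds uniformly in all
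representations, and $A_0$ dominates $A$. Suppose that $A$ has a C*-hull
$B$.

Let $\pi_{k,i}$ be the integrable representation on $H\oplus H_i$ that
extends $\mu_{\rho\oplus\rho_i}$ as follows. The element $p_k$ acts by the
projection onto $\C\cdot(\xi\oplus\xi_i)$, each $s_{k,c}$ acts by the
non-negative multiple of this projection that the relations prescribe, and
$p_l,s_{l,c}$ act by zero for $l\ne k$. Let $\pi_\infty$ extend $\mu_\rho$
by letting all new generators act by zero. The vector $\xi$ defines states
$\omega_{k,i}$ and $\omega_\infty$ on $B$ in these representations.

Choose any indices $i(k)$. Let $B_0$ act fibrewise on the Hilbert
$C(\bar\N)$-module
\[
  C(\bar\N,H)\oplus\bigoplus\nolimits_{k\in\N}H_{i(k)},
\]
where the last sum is the $c_0$-sum. The fibre at $k\in\N$ is a direct
summand. Let $p_k$ and $s_{k,c}$ act on it as in $\pi_{k,i(k)}$, and by
zero on its complement. This gives an integrable representation of $A$
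with fibres $\pi_{k,i(k)}$ and $\pi_\infty$. It comes from a
representation of $B$. So $\omega_{k,i(k)}(y)\to\omega_\infty(y)$ for all
$y\in B$. As the $i(k)$ are arbitrary,
$\omega_{k,i}(y)\to\omega_\infty(y)$ for $k\to\infty$, uniformly in $i$.

Let $0<\varepsilon<1/(1+r(1)^2)$. Choose $y\in B$ with $0\le y\le1$ and
$\omega_\infty(y)>1-\varepsilon$. Then fix $k$ with
$\omega_{k,i}(y)>1-\varepsilon$ for all $i$. The universal integrable
representation of $A$ on $B$ gives a unital *-homomorphism
$\iota\colon B_0^+\to\Mult(B)$, and $p_k$ gives a projection
$p\in\Mult(B)$. Let $\omega$ be a weak*-cluster point of
$(\omega_{k,i})_i$ on $\Mult(B)$, with GNS-representation
$(\sigma,K,\zeta)$. Let $\zeta_1$ be the component of $\zeta$ in
$K_1=\sigma(B)K$. Then $\|\zeta-\zeta_1\|^2\le\varepsilon$. On the other
hand, $\omega_{k,i}(p)=1/(1+\|\xi_i\|^2)$, so that
$\omega(p)>\varepsilon$. Hence $\sigma(p)K_1$ contains a unit vector
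$\eta$.

Let $\chi=(\omega_\xi+\psi)/(1+\psi(1))$ and $z\in B_0^+$. The norm of
$p\iota(z)p-\chi(z)p$ in the representation corresponding to $\pi_{k,i}$
tends to zero along the net. So $\sigma$ kills this element, and $\eta$
defines the functional $\chi$ on $B_0^+$. The representation of $B$ on
$K_1$ corresponds to an integrable representation of $A$. Its domain
contains $\sigma(p)K_1$ because it is closed and all $cp_k$ act boundedly.
Thus $\chi$ is smooth. Apply~\eqref{eq:smooth} to the direct sum of $\rho$
and the GNS-representation of $\psi$. It shows that $\psi$ is smooth, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:proper}
Assume that there are $L=L^*\in A_0$ and a *-homomorphism
$\gamma\colon C_0(\R)\to B_0$ with the following property. For each
Hilbert space representation $\rho$ of $B_0$, the operator
$T=\overline{\mu_\rho(L)}$ is self-adjoint with functional calculus
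$\rho\circ\gamma$, and $\dom\mu_\rho=\bigcap_n\dom T^n$. Then $B_0$ is
proper.
\end{lemma}

\begin{proof}
Through $\gamma$, a positive functional on $B_0^+$ gives a measure $m$ on
$\R\cup\{\infty\}$. For functionals in $S_r$, we have
$\int\min(t^{2n},k)\,\mathrm dm(t)\le r(L^n)^2$ for all $n,k$. These
inequalities pass to weak*-limits. So the measure of a limit has no mass
at $\infty$ and has finite moments. The first property makes its
GNS-representation nondegenerate on $B_0$. The second puts the cyclic
vector into $\bigcap_n\dom T^n$.
\end{proof}

Let $A_0$ be commutative and generated by self-adjoint elements
$x_1,\dots,x_d$. Then $C_0(\hat A_0)$ is a C*-hull for the representations
in which all self-adjoint elements have regular, self-adjoint closure
\cite[Theorems 8.5 and 8.7]{M}. The lemma applies with $L=\sum x_k^2$.
Indeed, $L$ is a proper function on $\hat A_0$, and each element of $A_0$
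is bounded by a polynomial in $L$. So if $\xi\in\bigcap_n\dom T^n$, then
its spectral cut-offs $f(T)\xi$ with $f\in C_c(\R)$ lie in $\dom\mu_\rho$
and converge in the graph topology as $f$ increases to $1$. With
Lemma~\ref{lem:cqg}, we obtain:

\begin{corollary}\label{cor:cqg}
Let $A$ be graded by a discrete group or, more generally, carry an action
of a compact quantum group. If the fixed point algebra has a proper
C*-hull, then the integrable representations of $A$ have a proper C*-hull,
whether or not integrability is compatible with induction. This applies,
in particular, if the fixed point algebra $A_0$ is commutative and
finitely generated and $B_0=C_0(\hat A_0)$.\qed
\end{corollary}

For gradings, the existence of the hull in the last sentence is proved in
\cite[\S11]{M}.

\section{Laplacians and Lie algebroids}

We finish with extensions of $\C[x]$ for which no grading or conditional
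expectation is given. A representation $\pi$ of $\C[x]$ is integrable for
the proper hull $C_0(\R)$ if and only if all $\overline{\pi(x^n)}$ are
regular and self-adjoint \cite[Theorem 4.4]{M}.

\begin{theorem}\label{thm:laplace}
Let $A$ be generated by a unital *-subalgebra $R$ and elements
$X_1,\dots,X_d$ with
\[
  X_k^*=-X_k,\qquad X_kf-fX_k\in R,\qquad
  X_kX_l-X_lX_k\in R+\textstyle\sum_mRX_m
\]
for all $k,l$ and $f\in R$. Assume that each $f\in R$ acts boundedly in
all representations of $A$, with a bound depending only on $f$. Let
$L=1-\sum X_k^2$. Then the representations $\pi$ of $A$ for which all
$\overline{\pi(L^n)}$ are regular and self-adjoint have a proper C*-hull.
\end{theorem}

\begin{proof}
We adapt Nelson's estimate for enveloping algebras~\cite{N}. Let $A^n$ be
spanned by the products $fX_{k_1}\dotsm X_{k_m}$ with $f\in R$, $m\le n$.
Then $A^mA^n\subseteq A^{m+n}$ and $(A^n)^*=A^n$. Permuting the factors in
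a word of length $n$ changes it by an element of $A^{n-1}$. Put $X_0=1$
and $Q_n=\sum w^*w$, where $w$ runs through the words of length $n$ in
$X_0,\dots,X_d$. Then $Q_n-L^n\in A^{2n-1}$ for $n\geq1$.

Let $|\xi|_n=\|\ip{\xi}{\pi(Q_n)\xi}\|^{1/2}$. All constants below are
independent of $\pi$ and $\xi$. For $a\in A^n$, $\|\pi(a)\xi\|$ is at most
a constant times $|\xi|_n$. Since $A^{2n-1}$ is spanned by the products
$a^*a'$ with $a\in A^{n-1}$, $a'\in A^n$, there is $\kappa_n$ with
\[
  |\xi|_n^2\le\|\ip{\xi}{\pi(L^n)\xi}\|+\kappa_n|\xi|_{n-1}|\xi|_n.
\]
Hence $|\xi|_n^2\le2\|\ip{\xi}{\pi(L^n)\xi}\|+\kappa_n^2|\xi|_{n-1}^2$.
The difference $L^n-L^{n-1}$ is a sum of powers of $\sum_{k\ge1}X_k^*X_k$,
so it is a sum of elements $a^*a$. By induction, $|\xi|_n^2$ is at most a
constant times $\|\ip{\xi}{\pi(L^n)\xi}\|$. Thus
\begin{equation}\label{eq:nelson}
  \|\pi(a)\xi\|\le\kappa_a\|\pi(L^n)\xi\|\qquad\text{for }a\in A^{2n}.
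\end{equation}
So the extension $\C[x]\to A$, $x\mapsto L$, is dominated, and its
integrable representations are those in the statement. Apply
Theorem~\ref{thm:proper}.
\end{proof}

For the enveloping algebra of a Lie algebra, this hull is the C*-algebra
of the simply connected group by \cite[Theorems 5.21 and 5.22]{M}. So this
group C*-algebra is a proper hull, and Theorem~\ref{thm:proper} applies to
all algebras dominated by an enveloping algebra.

Let $\mathfrak a$ be a Lie algebroid with anchor $\sharp$ over a non-empty
compact manifold $V$ without boundary. Let $U(\mathfrak a)$ be the
universal unital *-algebra generated by $C^\infty(V)$ and skew-adjoint
elements $D_X$, depending real-linearly on smooth sections $X$ of
$\mathfrak a$, such that
\begin{gather*}
  D_XD_Y-D_YD_X=D_{[X,Y]},\qquad D_Xf-fD_X=\sharp(X)f,\\
  D_{fX}=fD_X+\tfrac12\sharp(X)f
\end{gather*}
for real-valued $f\in C^\infty(V)$. Choose sections $X_1,\dots,X_d$ that
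generate the module of all sections, and let $L=1-\sum D_{X_k}^2$.

\begin{corollary}
The class of representations of $U(\mathfrak a)$ in which all powers of
$L$ have regular, self-adjoint closure does not depend on the choice of
the $X_k$. It has a non-zero, proper C*-hull $C^*(\mathfrak a)$.
\end{corollary}

\begin{proof}
If $f\in C^\infty(V)$ and $\kappa>\sup|f|$, then $\kappa^2-f^*f$ is the
square of a real smooth function. So $f$ acts with norm at most $\kappa$,
and Theorem~\ref{thm:laplace} applies with $R=C^\infty(V)$.

Let $L'$ come from other generators. Each $L_t=(1-t)L+tL'$ for
$t\in[0,1]$ also comes from a set of generators, and the filtration
$(A^n)$ is the same for all of them. Fix $\pi$ and $n$.
By~\eqref{eq:nelson}, the norms $\|\pi(L_t^n)\xi\|$ on $\dom\pi$ are all
equivalent; let $W$ be the completion. The operators
$\overline{\pi(L_t^n)}\colon W\to\cE$ are bounded below and depend norm
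continuously on $t$. So all of them are surjective if one is. And the
closed symmetric operator $\overline{\pi(L_t^n)}\ge1$ is regular and
self-adjoint if and only if it is surjective. This proves the
independence.

Finally, let $D_X$ act on the smooth half-densities on $V$ by the Lie
derivative along $\sharp(X)$. Put $\nabla\xi=(D_{X_k}\xi)_k$. All powers
of a symmetric first-order differential operator on a compact manifold
without boundary are essentially self-adjoint~\cite{C}. Apply this to
$\bigl(\begin{smallmatrix}0&\nabla^*\\ \nabla&0\end{smallmatrix}\bigr)$.
It shows that all powers of $\nabla^*\nabla=L-1$ are essentially
self-adjoint, and then so are those of $L$ by \cite[Theorem 4.4]{M}. So
the closure of this representation belongs to the class, and
$C^*(\mathfrak a)\ne0$.
\end{proof}

Suppose that $\mathfrak a$ is the Lie algebroid of a Lie groupoid with
simply connected source fibres. To identify $C^*(\mathfrak a)$ with the
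C*-algebra of this groupoid, one needs an integration theorem for
representations, as suggested in \cite[\S5.1]{M}. Busche~\cite{B} studies
this problem for the tangent algebroid. We leave the identification open.

\begin{thebibliography}{99}

\bibitem{B} G.-D. Busche, \emph{An integration theorem for representations
of the tangent algebroid}, Ph.D. thesis, Universit\"at G\"ottingen, 2023.

\bibitem{C} P. R. Chernoff, \emph{Essential self-adjointness of powers of
generators of hyperbolic equations}, J. Funct. Anal. \textbf{12} (1973),
401--414.

\bibitem{DeSk} C. Debord and G. Skandalis, \emph{Lie groupoids,
pseudodifferential calculus and index theory}, arXiv:1907.05258.

\bibitem{D} J. Dixmier, \emph{C*-algebras}, North-Holland, Amsterdam,
1977.

\bibitem{DS} P. A. Dowerk and Yu. Savchuk, \emph{Induced *-representations
and C*-envelopes of some quantum *-algebras}, arXiv:1206.2806.

\bibitem{GN} H. Grundling and K.-H. Neeb, \emph{Crossed products of
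C*-algebras for singular actions}, arXiv:1210.3409.

\bibitem{M} R. Meyer, \emph{Representations of *-algebras by unbounded
operators: C*-hulls, local--global principle, and induction}, Doc. Math.
\textbf{22} (2017), 1375--1466; arXiv:1607.04472.

\bibitem{NS} K.-H. Neeb and H. Salmasian, \emph{C*-algebras and direct
integral decomposition for Lie supergroups}, arXiv:1506.01558.

\bibitem{NSZ} K.-H. Neeb, H. Salmasian, and C. Zellner, \emph{Smoothing
operators and C*-algebras for infinite dimensional Lie groups},
arXiv:1505.02659.

\bibitem{N} E. Nelson, \emph{Analytic vectors}, Ann. of Math. (2)
\textbf{70} (1959), 572--615.

\bibitem{Pa} W. L. Paschke, \emph{Inner product modules over B*-algebras},
Trans. Amer. Math. Soc. \textbf{182} (1973), 443--468.

\bibitem{P} F. Pierrot, \emph{Op\'erateurs r\'eguliers dans les C*-modules
et structure des C*-alg\`ebres de groupes de Lie semisimples complexes
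simplement connexes}, J. Lie Theory \textbf{16} (2006), 651--689.

\bibitem{SS} Yu. Savchuk and K. Schm\"udgen, \emph{Unbounded induced
representations of *-algebras}, arXiv:0806.2428.

\bibitem{W} S. L. Woronowicz, \emph{C*-algebras generated by unbounded
elements}, Rev. Math. Phys. \textbf{7} (1995), 481--521.

\end{thebibliography}

\end{document}
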